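# A short proof of the stability of multi-solitons for the derivative NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Le Coz and Wu on the $H^1$-stability of sums of $N$ solitons of the derivative nonlinear Schrödinger equation. The main observation is that the energy becomes a quadratic form when the cumulative mass is taken as the independent variable. Coercivity near a soliton then follows from Wirtinger's inequality. A suitable choice of Lagrange multipliers passes from one soliton to $N$ solitons. No spectral theory, concentration-compactness, modulation theory or inverse scattering is used.

## 1. Introduction

We consider
$$
iu_t+u_{xx}+i|u|^2u_x=0,\qquad x\in\mathbb R. \tag{1}
$$
Write $\rho=|u|^2$ and $p=\operatorname{Im}(\bar uu_x)$. The mass, momentum and energy are
$$
M=\frac12\int\rho,\qquad P=-\frac12\int p,\qquad E=\frac12\int|u_x|^2+\frac14\int\rho p ,
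$$
and we put $Q=(M,P)$.

The only result about (1) that we quote is the local theory [HO, O]. For $u_0\in H^1(\mathbb R)$ there is a unique maximal solution $u\in C([0,T_{\max});H^1)\cap L^4_{\rm loc}([0,T_{\max});W^{1,\infty})$. It conserves $E$ and $Q$, and $T_{\max}=\infty$ if $\|u(t)\|_{H^1}$ stays bounded.

For $c^2<4\omega$ let $\kappa=\sqrt{\omega-c^2/4}$. Equation (1) has the soliton $e^{i\omega t}\phi_{\omega,c}(x-ct)$, where
$$
\phi_{\omega,c}=\varphi\exp\Big(\frac{ic}{2}x-\frac i4\int_{-\infty}^x\varphi^2\Big),\qquad
\varphi(x)=\frac{2\kappa}{\big(\sqrt\omega\cosh 2\kappa x-c/2\big)^{1/2}}. \tag{2}
$$

**Theorem.** *Let $c_j^2<4\omega_j$ and $\phi_j=\phi_{\omega_j,c_j}$ for $j=1,\dots,N$. Assume that, for $j=2,\dots,N$,*
$$
\sigma_j:=2\,\frac{\omega_j-\omega_{j-1}}{c_j-c_{j-1}}>0,\qquad c_{j-1}<\sigma_j<c_j. \tag{3}
$$
*Put $\alpha=\frac16\min_j\kappa_j$, where $\kappa_j=\sqrt{\omega_j-c_j^2/4}$. There are $A_0,L_0,\delta_0>0$, depending only on the $(\omega_j,c_j)$, with the following property. Suppose that $L>L_0$, $0<\delta<\delta_0$, and that $u_0\in H^1(\mathbb R)$ and $\theta_j,x_j\in\mathbb R$ satisfy*
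$$
\Big\|u_0-\sum_{j=1}^Ne^{i\theta_j}\phi_j(\cdot-x_j)\Big\|_{H^1}\le\delta,\qquad x_{j}-x_{j-1}>L\quad(2\le j\le N).
$$
*Then the solution of (1) with $u(0)=u_0$ exists for all $t\ge0$, and there are real functions $\tilde\theta_j(t),\tilde x_j(t)$ such that*
$$
\Big\|u(t)-\sum_{j=1}^Ne^{i\tilde\theta_j(t)}\phi_j(\cdot-\tilde x_j(t))\Big\|_{H^1}\le A_0\big(\delta+e^{-\alpha L}\big)\qquad\text{for all }t\ge0 .
$$

### Previous results

This is Theorem 1.1 of Le Coz and Wu [LW], who give the value $\alpha=\frac1{32}\min_j\kappa_j$. Orbital stability of one soliton is due to Guo and Wu [GW] for part of the parameter range and to Colin and Ohta [CO] in general. Miao, Tang and Xu [MTX] independently treated two solitons, and Tang and Xu [TX] treated two solitons of a generalized equation.

The proofs in [LW, MTX, TX] follow Martel, Merle and Tsai [MMT]. They combine spectral analysis of the linearized action, modulation, and a family of monotonicity formulas that controls the modulated parameters. I know of no other proof of the theorem.

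Integrable methods give results of a different kind. These include soliton resolution for generic data in weighted spaces [JLPS], $L^2$-stability of one soliton [YFL], and $H^1$-stability of one algebraic soliton [SWY].

### What is new

The contribution is the proof, which rests on two points.

1. **An explicit inequality replaces the linearized theory.** For $0<M<2\pi$ we prove the sharp bound $E\ge\frac12P^2\cot(M/2)$, with a remainder that controls the distance to the solitons (Lemmas 1 and 3). I have not found this inequality in the literature. It replaces the variational and spectral analysis of [LW, §2] and the localized Hessian of [LW, §6].

2. **A choice of multipliers replaces modulation.** Condition (3) is open. To estimate $u(T)$, we perturb the multipliers $(\omega_j,c_j)$ by a multiple of the defect of local mass and momentum at time $T$. The resulting action is almost decreasing on $[0,T]$ and coercive at time $T$. Together with a short argument that locates the solitons, this replaces [LW, §§4 and 7].

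The monotonicity formula (Lemma 5), the idea of using it at nearby speeds, and the bootstrap framework come from [MMT, LW]. Lemma 1 is in the spirit of Hurwitz's proof of the isoperimetric inequality and of Bogomolny's completion of squares. Mass transport is a known tool for one-dimensional Gagliardo–Nirenberg inequalities [DELL]. Quadratic penalization of constraints is classical (see [C] for solitary waves), and our perturbation of the multipliers is the update rule of the augmented Lagrangian method. We also use the IMS localization formula.

Throughout, constants in $\lesssim$ and $O(\cdot)$ depend only on the soliton parameters.

## 2. One soliton

For $v\in H^1(\mathbb R)$ let $m_v(x)=\int_{-\infty}^x|v|^2$. For $0<M<2\pi$ and $P\in\mathbb R$ define
$$
\mathcal E(M,P)=\frac{P^2}{2}\cot\frac M2,\qquad z(M,P)=\frac{P}{1-e^{-iM}}=\frac P2\Big(1-i\cot\frac M2\Big).
$$
Differentiation gives
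$$
\nabla\mathcal E=-\big(|z|^2,\ 2\operatorname{Im}z\big). \tag{4}
$$

**Lemma 1.** *Let $v\in H^1$ with $0<M(v)<2\pi$, and put $h=v_x-z(Q(v))\,e^{-im_v/2}\,v$. Then*
$$
\Big|\,2E(v)-2\mathcal E(Q(v))-\|h\|_{L^2}^2\Big|\le\frac{M(v)}{2\pi}\,\|h\|_{L^2}^2 .
$$

*Proof.* Both sides are continuous in $v\in H^1$, so we may assume that $v$ is smooth and has no zeros. Such functions are dense: if $v\in C_c^\infty$, then $v-\tau e^{-x^2}$ has no zeros unless $\tau\in\mathbb C$ lies in the range of $e^{x^2}v$, which is a null set.

Now $m=m_v$ is a diffeomorphism from $\mathbb R$ onto $(0,2M)$. With $\rho,p$ the densities of $v$, define a plane curve $\Gamma$ by
$$
\Gamma(m(x))=\int_{-\infty}^x\bar vv_x=\frac12\rho(x)+i\int_{-\infty}^xp .
$$
Then $\Gamma'(m(x))=v_x/v$, so $\int_0^{2M}|\Gamma'|^2=\int|v_x|^2$. Thus $\Gamma\in H^1(0,2M)$, with $\Gamma(0)=0$ and $\Gamma(2M)=-2iP$. Since $\operatorname{Re}\Gamma$ vanishes at both ends,
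$$
\operatorname{Im}\int_0^{2M}\bar\Gamma\,\Gamma'=2\int_0^{2M}\operatorname{Re}\Gamma\,\operatorname{Im}\Gamma'=\int_{\mathbb R}\rho p .
$$
Hence the energy is a quadratic form in $\Gamma$:
$$
2E(v)=\mathcal A(\Gamma):=\int_0^{2M}\Big(|\Gamma'|^2+\frac12\operatorname{Im}(\bar\Gamma\,\Gamma')\Big)
=\operatorname{Re}\int_0^{2M}\overline{\Gamma'}\Big(\Gamma'+\frac i2\Gamma\Big).
$$

Let $z=z(M,P)$. The circular arc $\Gamma_0(s)=-2iz(1-e^{-is/2})$ has the same endpoints as $\Gamma$, and it satisfies $\Gamma_0'+\frac i2\Gamma_0=z$. Therefore $\mathcal A(\Gamma_0)=\operatorname{Re}(2iPz)=2\mathcal E(M,P)$. The difference $g=\Gamma-\Gamma_0$ vanishes at both ends, so an integration by parts gives
$$
\mathcal A(\Gamma)=\mathcal A(\Gamma_0)+2\operatorname{Re}\int_0^{2M} z\,\overline{g'}+\mathcal A(g)=2\mathcal E(M,P)+\mathcal A(g).
$$
Let $\langle g\rangle$ be the mean of $g$. Wirtinger's inequality on a circle of length $2M$ states that $\|g-\langle g\rangle\|_{L^2}\le\frac M\pi\|g'\|_{L^2}$. It yields
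$$
\big|\mathcal A(g)-\|g'\|_{L^2}^2\big|\le\frac12\Big|\int_0^{2M}\overline{(g-\langle g\rangle)}\,g'\Big|\le\frac M{2\pi}\|g'\|_{L^2}^2 .
$$
Finally, $g'(m(x))=h(x)/v(x)$, so $\|g'\|_{L^2}=\|h\|_{L^2}$. ∎

For the rest of this section fix $\phi=\phi_{\omega,c}$, and put
$$
M_0=M(\phi),\qquad z_0=\kappa+\frac{ic}2,\qquad a_0(x)=\frac12\int_0^x\varphi^2=\frac{m_\phi(x)-M_0}2 .
$$
The next lemma shows that $h=0$ when $v=\phi$.

**Lemma 2.** *We have $M_0<2\pi$, $z(Q(\phi))=z_0$, and*
$$
\phi'/\phi=z_0\,e^{-im_\phi/2}=-i\sqrt\omega\,e^{-ia_0}. \tag{5}
$$

*Proof.* By (2),
$$
f:=\phi'/\phi=\varphi'/\varphi+i\big(c/2-\varphi^2/4\big).
$$
The function $Y=4\kappa^2/\varphi^2=\sqrt\omega\cosh2\kappa x-c/2$ satisfies $Y''=4\kappa^2(Y+c/2)$ and $(Y')^2=4\kappa^2(Y^2+cY-\kappa^2)$. Hence
$$
(\operatorname{Re}f)'=-\tfrac12(\log Y)''=\tfrac c4\varphi^2-\tfrac18\varphi^4=\tfrac12\varphi^2\operatorname{Im}f,\qquad
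(\operatorname{Im}f)'=-\tfrac12\varphi^2\operatorname{Re}f .
$$
That is, $f'=-\frac i2\varphi^2f$. Since $f(-\infty)=z_0$ and $f(0)=-i\sqrt\omega$, we get (5).

By (5), $\sqrt\omega\sin a_0=-\varphi'/\varphi$. This is positive for $x>0$ and tends to $\kappa>0$ at $+\infty$. So $M_0/2=a_0(+\infty)<\pi$.

Multiplying (5) by $|\phi|^2$ and integrating gives $-2iP(\phi)=-2iz_0(1-e^{-iM_0})$, which says that $z(Q(\phi))=z_0$. ∎

Next we show that approximate solutions of (5) are close to the orbit of $\phi$. Let
$$
d(v)=\inf_{\theta,y\in\mathbb R}\|v-e^{i\theta}\phi(\cdot-y)\|_{H^1},
$$
and fix $0<\eta<\min(M_0/2,\ \pi-M_0/2)$.

**Lemma 3.** *If $v\in H^1$ and $|M(v)-M_0|\le\eta$, then $d(v)\lesssim\|v_x-z_0e^{-im_v/2}v\|_{L^2}$.*

*Proof.* We use the following fact twice. If $y'=-ky+F$ on $\mathbb R$, where $k$ is continuous and $\operatorname{sgn}(x)\operatorname{Re}k(x)\ge\gamma\mathbf 1_{|x|\ge1}$ for some $\gamma>0$, then
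$$
\|y\|_{L^q}\le C_\gamma\big(|y(0)|+\|F\|_{L^q}\big),\qquad q=2,\infty. \tag{6}
$$
Indeed, $|\exp(-\int_s^xk)|\le e^{\gamma}e^{-\gamma|x-s|}$ for $s$ between $0$ and $x$. So (6) follows from Duhamel's formula and Young's convolution inequality.

Let $h_0=v_x-z_0e^{-im_v/2}v$ and $\nu=\|h_0\|_{L^2}$. Since $2M(v)>M_0$, we may translate $v$ so that $m_v(0)=M_0$. We then rotate its phase so that $v(0)/\phi(0)\ge0$.

Put $a=(m_v-M_0)/2=\frac12\int_0^x|v|^2$. Both $a$ and $a_0$ have the sign of $x$, tend to $-M_0/2$ at $-\infty$, and are bounded in absolute value by $b:=M_0/2+\eta<\pi$. By (5), $z_0=-i\sqrt\omega\, e^{iM_0/2}$, so
$$
v_x=-i\sqrt\omega\,e^{-ia}v+h_0 . \tag{7}
$$
It follows that $(|v|^2)'=4\sqrt\omega\,(\cos a)'+2\operatorname{Re}(\bar vh_0)$. Integrate from $-\infty$ and subtract the same identity for $\phi$. Uniformly in $x$,
$$
2(a-a_0)'=|v|^2-|\phi|^2=4\sqrt\omega\,(\cos a-\cos a_0)+O(\nu). \tag{8}
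$$
Thus $(a-a_0)'=-k\,(a-a_0)+O(\nu)$, where
$$
k=2\sqrt\omega\int_0^1\sin\big(sa+(1-s)a_0\big)\,ds,\qquad \operatorname{sgn}(x)\,k\ge\sqrt\omega\,\frac{\sin b}{b}\,|a_0| .
$$
Since $a(0)=a_0(0)=0$, (6) gives $\|a-a_0\|_{L^\infty}\lesssim\nu$. Also, (8) at $x=0$ and our choice of phase give $|v(0)-\phi(0)|\lesssim\nu$.

By (5) and (7), the difference $y=v-\phi$ solves
$$
y'=-i\sqrt\omega\,e^{-ia_0}y+F,\qquad F=h_0-i\sqrt\omega\,(e^{-ia}-e^{-ia_0})v,
$$
and $\|F\|_{L^2}\lesssim\nu$. As $\operatorname{Re}(ie^{-ia_0})=\sin a_0$, (6) applies again and gives $\|y\|_{L^2}\lesssim\nu$. The equation then gives $\|y'\|_{L^2}\lesssim\nu$. ∎

**Proposition 4.** *Let $S=E+\omega M+cP$. There is $K>0$ such that*
$$
d(v)^2\lesssim S(v)-S(\phi)+K|Q(v)-Q(\phi)|^2\qquad\text{if }|Q(v)-Q(\phi)|\le\eta. \tag{9}
$$
*Moreover, $|S(v)-S(\phi)|\lesssim d(v)^2$ if $d(v)\le1$.*

*Proof.* Put $\Delta=Q(v)-Q(\phi)$. By Lemma 2, $|z(Q(v))-z_0|\lesssim|\Delta|$. So Lemmas 3 and 1 give
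$$
d(v)^2\lesssim\|h\|_{L^2}^2+|\Delta|^2\lesssim E(v)-\mathcal E(Q(v))+|\Delta|^2 .
$$
By Lemmas 1 and 2, $\mathcal E(Q(\phi))=E(\phi)$. By (4), $\nabla\mathcal E(Q(\phi))=-(\omega,c)$. Taylor's formula now gives
$$
E(v)-\mathcal E(Q(v))=S(v)-S(\phi)+O(|\Delta|^2),
$$
which proves (9).

In particular, $\phi$ is a local minimum of the right side of (9), so $S'(\phi)=0$. The last claim follows because $S$ is a continuous polynomial on $H^1$, invariant under translations and phase rotations. ∎

## 3. Monotonicity

An $H^1$ solution of (1) satisfies, in the sense of distributions,
$$
\rho_t+\big(2p+\tfrac12\rho^2\big)_x=0,\qquad p_t+\big(2|u_x|^2+\rho p-\tfrac12\rho_{xx}\big)_x=0. \tag{10}
$$
To see this, suppose that $u_t=iu_{xx}+F$ with $u\in C_tH^1$ and $F\in C_tL^2$. Mollifying this linear equation in $x$, computing, and passing to the limit gives
$$
\rho_t=-2p_x+2\operatorname{Re}(\bar uF),\qquad
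p_t=\big(\tfrac12\rho_{xx}-2|u_x|^2+\operatorname{Im}(\bar uF)\big)_x+2\operatorname{Im}(\bar Fu_x).
$$
Taking $F=-\rho u_x$ gives (10).

Fix a smooth nondecreasing function $\Theta$, equal to $0$ on $(-\infty,-1]$ and to $\pi/2$ on $[1,\infty)$.

**Lemma 5.** *Let $\sigma,\ell_0>0$ and $\xi\in\mathbb R$. Put*
$$
\ell=\sqrt{\ell_0^2+t},\qquad y=\frac{x-\xi-\sigma t}{\ell},\qquad \psi=\sin^2\Theta(y),\qquad I(t)=\int\psi\,\Big(\frac\sigma2\rho-p\Big)dx .
$$
*Suppose that for $0\le t\le T$ we have $\rho\le\sigma$ on $\{|y|\le1\}$ and $\int_{|y|\le1}\rho\,dx\le\mu$. Then $I(T)-I(0)\le C\mu/\ell_0$, where $C$ depends only on $\Theta$.*

*Proof.* Let $w=u_x-\frac{i\sigma}2u$ and $n=\frac\sigma2\rho-p=-\operatorname{Im}(\bar uw)$. Since $|w|^2=|u_x|^2-\sigma p+\frac{\sigma^2}4\rho$, (10) gives
$$
n_t+\Big(\sigma n-2|w|^2+\rho n-\frac\sigma4\rho^2+\frac12\rho_{xx}\Big)_x=0 .
$$
As $\psi_t+\sigma\psi_x=-\frac y{2\ell}\psi_x$, we obtain
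$$
I'=\int\psi_x\Big(-2|w|^2+\Big(\rho-\frac y{2\ell}\Big)n-\frac\sigma4\rho^2\Big)+\frac12\int\psi_{xxx}\,\rho .
$$
Here $\psi_x\ge0$, and on its support $|y|\le1$ and $\rho\le\sigma$. On that set,
$$
\Big|\Big(\rho-\frac y{2\ell}\Big)n\Big|\le\Big(\rho+\frac1{2\ell}\Big)\sqrt\rho\,|w|
\le2|w|^2+\frac{\rho^3}4+\frac{\rho}{16\ell^2}\le2|w|^2+\frac\sigma4\rho^2+\frac\rho{16\ell^2}.
$$
Hence $I'\le C\mu\ell^{-3}$. The claim follows from $\int_0^\infty\ell^{-3}dt=2/\ell_0$. ∎

## 4. Proof of the theorem

Let $S_j$ and $d_j$ be the action and the distance associated with $\phi_j$, and choose one $K$ for which (9) holds for every $j$. By (3), we can fix $\beta>0$ such that
$$
\sigma_j\ge2\beta,\qquad c_{j-1}+4\beta\le\sigma_j\le c_j-4\beta\qquad(2\le j\le N).
$$
Put $\delta_1=\delta+e^{-\alpha L}$ and
$$
X_j(t)=x_j+c_jt,\qquad r(t)=\frac L6+\beta t,\qquad B_j(t)=\{x:|x-X_j(t)|<2r(t)\}.
$$
Since $X_j-X_{j-1}>6r$, the intervals $B_j$ are separated by gaps longer than $2r$. Let $\Omega(t)$ be the complement of their union.

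Call $R_j=e^{i\theta}\phi_j(\cdot-y_j)$ *admissible at time $t$* if $|y_j-X_j(t)|\le r(t)$. Since $|\phi_j|+|\phi_j'|\lesssim e^{-\kappa_j|x|}$, an admissible $R_j$ satisfies
$$
\|R_j\|_{H^1(\mathbb R\setminus B_j)}\lesssim e^{-\alpha L}\le\delta_1 . \tag{11}
$$
Define
$$
D(t)=\min\Big\{\Big\|u(t)-\sum_jR_j\Big\|_{H^1}:\ R_1,\dots,R_N\text{ admissible at time }t\Big\}.
$$
Writing $y_j=X_j+s_jr$ with $|s_j|\le1$ exhibits $D$ as the minimum of a jointly continuous function over a fixed compact set. So $D$ is continuous. Also $D(0)\le\delta$.

**Proposition 6.** *There are $C_0,L_1,\varepsilon_0>0$, depending only on the $(\omega_j,c_j)$, such that the following holds. If $L\ge L_1$, $\delta_1\le\varepsilon\le\varepsilon_0$, $T<T_{\max}$ and $D\le\varepsilon$ on $[0,T]$, then*
$$
D(T)^2\le C_0\big(\delta_1\varepsilon+\varepsilon^2/L+\varepsilon^3\big).
$$

This implies the theorem. Take $A_0=\max(2,12C_0)$ and $\varepsilon=A_0\delta_1$. Choose $L_0\ge L_1$ large and $\delta_0$ small, so that $\varepsilon\le\varepsilon_0$ and $C_0(1/L+\varepsilon)\le1/6$. Then $D(0)\le\varepsilon/2$, and $D\le\varepsilon$ on $[0,T]$ implies $D(T)\le\varepsilon/2$. By continuity, $D\le\varepsilon$ on $[0,T_{\max})$. So $u$ is bounded in $H^1$ and $T_{\max}=\infty$. The minimizers defining $D(t)$ provide $\tilde\theta_j(t)$ and $\tilde x_j(t)$.

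*Proof of Proposition 6.* We take $L_1$ large and $\varepsilon_0$ small as needed. Let $R_j(0)=e^{i\theta_j}\phi_j(\cdot-x_j)$. For $0<t\le T$, let $(R_j(t))_j$ be any minimizer for $D(t)$. Denote the centres by $y_j(t)$; no regularity in $t$ is needed. By (11), and Sobolev's inequality on the components of $\Omega$,
$$
\|u-R_j\|_{H^1(B_j)}+\|u\|_{H^1(\Omega)}+\|u\|_{L^\infty(\Omega)}\lesssim\varepsilon\qquad(0\le t\le T). \tag{12}
$$

**Step 1: locating the solitons.** Fix $j$, and let
$$
\zeta=(2r-|x-X_j|)_+,\qquad W(t)=\int\zeta\rho\,dx,\qquad \mu_j=\|\phi_j\|_{L^2}^2 .
$$
Testing the first law in (10) against the Lipschitz function $\zeta$ gives
$$
W'=\int_{B_j}\Big(2\beta\rho-\operatorname{sgn}(x-X_j)\big(2p+\tfrac12\rho^2-c_j\rho\big)\Big)dx .
$$
By (2), the densities of $R_j$ satisfy $2p+\frac12\rho^2=c_j\rho$ pointwise. So (11) and (12) give $W'=2\beta\mu_j+O(\varepsilon)$, that is, $(W-2\mu_jr)'=O(\varepsilon)$.

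On the other hand, $\zeta$ is supported in $\overline{B_j}$, bounded by $2r$, and $1$-Lipschitz in $x$. Hence
$$
W=\int\zeta|R_j|^2+O(\varepsilon r)=\mu_j\big(2r-|y_j-X_j|\big)+O(1+\varepsilon r).
$$
Compare the times $0$ and $T$, using $y_j(0)=X_j(0)$ and $T\le r(T)/\beta$. We get
$$
|y_j(T)-X_j(T)|\le C\big(1+\varepsilon r(T)\big)\le r(T)/2 . \tag{13}
$$

**Step 2: multipliers and cutoffs.** Define the time-independent vectors
$$
\Delta_j=\frac12\int_{B_j(T)}(\rho,-p)(T,x)\,dx-Q(\phi_j),\qquad(\hat\omega_j,\hat c_j)=(\omega_j,c_j)+K\Delta_j .
$$
By (11) and (12), $\Delta_j=O(\varepsilon)$. Therefore $\hat c_j>\hat c_{j-1}$, and
$$
\hat\sigma_j:=2\,\frac{\hat\omega_j-\hat\omega_{j-1}}{\hat c_j-\hat c_{j-1}}\quad\text{satisfies}\quad|\hat\sigma_j-\sigma_j|\le\beta .
$$

Let $\xi_j=(x_{j-1}+x_j)/2$ and $\ell=\sqrt{(L/6)^2+t}$. If $\beta L\ge3$, then $\ell\le r$. Moreover,
$$
X_{j-1}+3r<\xi_j+\hat\sigma_jt<X_j-3r .
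$$
So the interval $\{|x-\xi_j-\hat\sigma_jt|\le\ell\}$ lies in the gap between $B_{j-1}$ and $B_j$. Put
$$
\Theta_1=\frac\pi2,\qquad\Theta_j=\Theta\Big(\frac{x-\xi_j-\hat\sigma_jt}{\ell}\Big)\quad(2\le j\le N),\qquad\Theta_{N+1}=0,
$$
and
$$
\psi_j=\sin^2\Theta_j,\qquad \chi_j=\sin\Theta_j\cos\Theta_{j+1},\qquad u_j=\chi_ju .
$$
Then $\chi_j^2=\psi_j-\psi_{j+1}$, $\sum_j\chi_j^2=1$ and $|\partial_x\chi_j|\lesssim1/L$. Also, $\chi_j=1$ on $B_j$ and $\chi_j=0$ on $B_k$ for $k\ne j$.

By (11), $\|u_j-R_j\|_{H^1}\lesssim\|u-\sum_kR_k\|_{H^1}+\delta_1$. In particular,
$$
\|u_j(0)-R_j(0)\|_{H^1}\lesssim\delta_1,\qquad\|u_j(T)-R_j(T)\|_{H^1}\lesssim\varepsilon. \tag{14}
$$
Our Lyapunov functional is
$$
G(t)=\sum_j\Big[S_j(u_j(t))-S_j(\phi_j)+K\Delta_j\cdot\big(Q(u_j(t))-Q(\phi_j)\big)\Big].
$$

**Step 3: $G$ almost decreases.** Up to an additive constant,
$$
G=\sum_j\big[E(u_j)+\hat\omega_jM(u_j)+\hat c_jP(u_j)\big].
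$$
The densities of $u_j$ are $\chi_j^2\rho$ and $\chi_j^2p$. Since $\sum_j\chi_j\partial_x\chi_j=0$,
$$
\sum_jE(u_j)-E(u)=\frac12\int_\Omega\rho\sum_j(\partial_x\chi_j)^2+\frac14\int_\Omega\Big(\sum_j\chi_j^4-1\Big)\rho p .
$$
By (12), this is $O(\varepsilon^2/L^2+\varepsilon^4)$. Summation by parts gives
$$
\sum_j\big[\hat\omega_jM(u_j)+\hat c_jP(u_j)\big]=\hat\omega_1M(u)+\hat c_1P(u)+\frac12\sum_{j=2}^N(\hat c_j-\hat c_{j-1})\int\psi_j\Big(\frac{\hat\sigma_j}2\rho-p\Big).
$$
On $\Omega$ we have $\rho\le C\varepsilon^2\le\beta\le\hat\sigma_j$. So Lemma 5 applies to each integral on the right, with $\ell_0=L/6$ and $\mu\lesssim\varepsilon^2$. Since $E(u)$ and $Q(u)$ are conserved,
$$
G(T)\le G(0)+C\big(\varepsilon^2/L+\varepsilon^4\big). \tag{15}
$$

**Step 4: the values of $G$ at $0$ and $T$.** By (14) and the last claim of Proposition 4,
$$
|G(0)|\lesssim\delta_1^2+\varepsilon\delta_1\lesssim\varepsilon\delta_1 .
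$$
The function $u_j$ equals $u$ on $B_j$ and vanishes on the other $B_k$. By (12), the set $\Omega$ contributes $O(\varepsilon^2)$ to $Q(u_j)$. So $Q(u_j(T))-Q(\phi_j)=\Delta_j+O(\varepsilon^2)$, and therefore
$$
G(T)=\sum_j\Big[S_j(u_j(T))-S_j(\phi_j)+K\big|Q(u_j(T))-Q(\phi_j)\big|^2\Big]+O(\varepsilon^3).
$$
Now (9) and (15) give
$$
\sum_jd_j(u_j(T))^2\lesssim\delta_1\varepsilon+\varepsilon^2/L+\varepsilon^3. \tag{16}
$$

**Step 5: reassembling.** We work at time $T$. Choose $R_j^*=e^{i\theta_j^*}\phi_j(\cdot-y_j^*)$ with $\|u_j-R_j^*\|_{H^1}\le d_j(u_j)+\delta_1$. By (14), $\|R_j^*-R_j\|_{L^2}\lesssim\varepsilon$.

This forces $|y_j^*-y_j|\le r/2$. Otherwise the centres would be more than $L/12$ apart, so $R_j^*$ and $R_j$ would be almost orthogonal and their $L^2$ distance would exceed $\|\phi_j\|_{L^2}$. By (13), each $R_j^*$ is therefore admissible.

Since $u=\sum_j\chi_ju_j$, (11) gives
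$$
D(T)\le\sum_j\Big(\|\chi_j(u_j-R_j^*)\|_{H^1}+\|(1-\chi_j)R_j^*\|_{H^1}\Big)\lesssim\sum_jd_j(u_j)+\delta_1 .
$$
Together with (16) and $\delta_1^2\le\delta_1\varepsilon$, this proves Proposition 6, and hence the theorem. ∎
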